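\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\osc}{\mathrm{osc}}
\begin{document}

\title{Intersection Local Time for Dependent Fractional Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nualart and Ortiz-Latorre proved that two independent $d$-dimensional
fractional Brownian motions with Hurst parameter $H$ have an intersection
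local time in $L^{2}$ exactly when $Hd<2$. We remove the independence. For any
jointly Gaussian pair, the intersection local time over two disjoint compact
time intervals exists in $L^{2}$ if and only if $Hd<2$. We also find the
threshold for any number of processes with arbitrary Hurst parameters. On
$[0,T]^{2}$ the usual approximations converge in $L^{1}$ if and only if their
means are bounded. For isotropic couplings they then converge in $L^{p}$ for
all $p<Hd/(Hd-1)^{+}$, in particular in $L^{2}$, and this exponent is optimal.

\textbf{Mathematics Subject Classification MSC2020: }60G15, 60G22, 60F25, 60J55.
\end{abstract}

\section{Introduction}

Fix $d\geq1$, $k\geq2$ and $T>0$. Let $B^{1},\dots,B^{k}$ be fractional
Brownian motions in $\R^{d}$ with Hurst parameters $H_{1},\dots,H_{k}\in(0,1)$.
Thus each $B^{j}$ is a continuous centered Gaussian process whose coordinates
satisfy
\[
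\E[B_{t}^{j,i}B_{s}^{j,l}]=\frac{\delta_{il}}{2}\left(t^{2H_{j}}+s^{2H_{j}}-|t-s|^{2H_{j}}\right).
\]
We call $(B^{1},\dots,B^{k})$ a \emph{Gaussian coupling} if the $k$ processes
are jointly Gaussian. Nothing else is assumed about their cross covariances.
These may mix times and coordinates, and one process may be a function of
another.

Put $D=(k-1)d$. For $\bt=(t_{1},\dots,t_{k})\in[0,T]^{k}$ let
\[
Z(\bt)=\left(B_{t_{1}}^{1}-B_{t_{k}}^{k},\dots,B_{t_{k-1}}^{k-1}-B_{t_{k}}^{k}\right)\in\R^{D},
\]
and let $\Gamma(\bt)$ be the covariance matrix of $Z(\bt)$. The intersection
local time on a Borel set $A\subset[0,T]^{k}$ is formally
$I(A)=\int_{A}\delta_{0}(Z(\bt))d\bt$. We define it as the limit, when
$\eps\downarrow0$, of
\[
I_{\eps}(A)=\int_{A}p_{\eps}(Z(\bt))d\bt,\qquad
p_{\eps}(x)=(2\pi\eps)^{-D/2}e^{-|x|^{2}/2\eps}.
\]
By monotone convergence,
\begin{equation}
\E[I_{\eps}(A)]=\int_{A}\frac{(2\pi)^{-D/2}d\bt}{\det(\Gamma(\bt)+\eps\Id)^{1/2}}
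\ \uparrow\ M(A)\equiv\int_{A}\frac{(2\pi)^{-D/2}d\bt}{\det\Gamma(\bt)^{1/2}}.
\label{Mean}
\end{equation}
When $A=[0,T]^{k}$ we write simply $I_{\eps}$, $I$ and $M$. The set of
nondegenerate times
\[
\mathcal{O}=\{\bt\in[0,T]^{k}:\det\Gamma(\bt)>0\}
\]
is relatively open, and it has full Lebesgue measure for every Gaussian
coupling (Lemma \ref{LemCapture}).

For independent Brownian motions, the intersection problem was solved by
Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK}, and the intersection local time
was constructed by Wolpert \cite{Wo} and by Geman, Horowitz and Rosen
\cite{GHR}. Our starting point is the theorem of Nualart and Ortiz-Latorre
\cite{NO} on two independent fractional Brownian motions with the same
parameter $H$. It says that $I_{\eps}$ converges in $L^{2}$ if $Hd<2$, and that
its mean and variance tend to infinity otherwise. Wu and Xiao \cite{WX}
allowed different Hurst parameters and multidimensional time, and proved
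continuity and exponential integrability. Chen, Li, Rosi\'{n}ski and Shao
\cite{CLRS} treated $k$ processes with a common parameter and found the
logarithmic asymptotics of the tail of $I$. For white noise expansions,
derivatives and other Gaussian fields, see \cite{OSS,CWX,HX,KM}. In all these
works the intersecting processes are independent. The dependent case that has
been studied in depth is $B^{1}=B^{2}$, that is, the self-intersection local
time; see Rosen \cite{Ro} and Hu and Nualart \cite{HN}.

In \cite{NO} and \cite{WX}, independence is used to bound the variance of a
linear combination of values of $Z$ from below by the contributions of the
separate processes. Such bounds survive a correlation that is uniformly smaller
than one, but they fail for a general coupling. For instance, if
$B_{s}^{2}=B_{s+\tau}^{1}-B_{\tau}^{1}$, then $Z$ is constant along the line
$t_{1}=t_{2}+\tau$, which lies inside $\mathcal{O}$.

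The purpose of this paper is to show that the threshold for existence is
nevertheless the same for all Gaussian couplings. Set
\[
\kappa=\sum_{j=1}^{k}\left(d-\frac{1}{H_{j}}\right)^{+}.
\]
If all the parameters equal $H$, then $\kappa<d$ means $Hd<k/(k-1)$.

\begin{theorem}
\label{ThmMain}Let $(B^{1},\dots,B^{k})$ be any Gaussian coupling.

\begin{enumerate}
\item[$(i)$] If $\kappa<d$, then $I_{\eps}(A)$ converges almost surely and in
$L^{2}$ for every compact $A\subset\mathcal{O}$. With probability one the paths
meet: $Z$ has a zero in $\mathcal{O}\cap(0,T]^{k}$.

\item[$(ii)$] If $\kappa\geq d$, then with probability one $Z$ has no zero in
$\mathcal{O}$. For every compact $A\subset\mathcal{O}$ of positive measure,
$I_{\eps}(A)\to0$ almost surely while $\Var[I_{\eps}(A)]\to\infty$. Moreover
$\E[I_{\eps}]\to\infty$ and $\Var[I_{\eps}]\to\infty$.

\item[$(iii)$] $I_{\eps}$ converges in $L^{1}$ if and only if $M<\infty$. In
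that case $I>0$ almost surely.
\end{enumerate}
\end{theorem}

Suppose that $k=2$ and $H_{1}=H_{2}=H$. By the triangle inequality in $L^{2}$
we have $\Gamma(\bt)\geq(t_{1}^{H}-t_{2}^{H})^{2}\Id$, so $\mathcal{O}$ contains
every point off the diagonal. Hence, for every Gaussian coupling, \emph{the
intersection local time over two disjoint compact intervals of positive length
exists in $L^{2}$ if and only if $Hd<2$.}

Near the diagonal the answer has to depend on the coupling. We give a complete
criterion under the assumption that the extreme eigenvalues of $\Gamma$ satisfy
\begin{equation}
\lambda_{\max}(\Gamma(\bt))\leq\Lambda\,\lambda_{\min}(\Gamma(\bt)),\qquad\bt\in[0,T]^{2},
\label{Iso}
\end{equation}
for some constant $\Lambda$. This does not restrict the strength of the
dependence. It holds with $\Lambda=1$ whenever the coupling is
\emph{isotropic}, meaning that the pairs $(B^{1,i},B^{2,i})$, $i=1,\dots,d$,
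are independent and identically distributed. Put
\[
p^{\ast}=\frac{Hd}{Hd-1}\ \text{ if }Hd>1,\qquad p^{\ast}=\infty\ \text{ if }Hd\leq1.
\]
Notice that $p^{\ast}>2$ exactly when $Hd<2$.

\begin{theorem}
\label{ThmTwo}Let $(B^{1},B^{2})$ be a Gaussian coupling with $H_{1}=H_{2}=H$
that satisfies $(\ref{Iso})$.

\begin{enumerate}
\item[$(i)$] If $M<\infty$, then $Hd<2$, and $I_{\eps}$ converges almost surely
and in $L^{p}$ for all $p<p^{\ast}$, in particular in $L^{2}$. If also $Hd>1$,
there is $C=C(d,H,\Lambda)$ such that
\[
\PP\Big(\sup_{\eps>0}I_{\eps}>x\Big)\leq C\,(M/x)^{p^{\ast}},\qquad x>0.
\]

\item[$(ii)$] If $M=\infty$, then $\limsup_{n}I_{\eps_{n}}=\infty$ almost
surely, for every sequence $\eps_{n}\downarrow0$. If also $Hd<2$, then
$I_{\eps}\to\infty$ almost surely.
\end{enumerate}
\end{theorem}

So convergence in $L^{2}$, convergence in probability to a finite limit along
some sequence, and boundedness of the mean are all equivalent. For independent
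processes $\Gamma(\bt)=(t_{1}^{2H}+t_{2}^{2H})\Id$, and $M<\infty$ means $Hd<2$.
Together with Theorem \ref{ThmMain}$(ii)$, this gives back the theorem of
\cite{NO}. The criterion is again $Hd<2$ for $B^{2}=-B^{1}$, and it is $Hd<1$
for $B^{2}=B^{1}$.

In the independent case $I$ has moments of all orders. The last result shows
that this is false in general, and that neither $(\ref{Iso})$ nor joint
Gaussianity can be dropped from Theorem \ref{ThmTwo}.

\begin{theorem}
\label{ThmSharp}
\begin{enumerate}
\item[$(i)$] Let $1<Hd<2$ and $B_{s}^{2}=B_{s+T/2}^{1}-B_{T/2}^{1}$. This
coupling is isotropic, $M<\infty$, and $\PP(I>x)\geq cx^{-p^{\ast}}$ for some
$c>0$ and all large $x$.

\item[$(ii)$] There is a Gaussian coupling of two Brownian motions in $\R^{3}$
with $M<\infty$ and $\E[I^{2}]=\infty$.

\item[$(iii)$] Let $1\leq Hd<2$. There is a mixture of isotropic Gaussian
couplings for which $\E[I_{\eps}]$ is bounded and $\E[I_{\eps}^{2}]\to\infty$.
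\end{enumerate}
\end{theorem}

We do not determine the optimal integrability exponent for $k\geq3$ or for
unequal Hurst parameters.

The proofs rest on Lemma \ref{LemMeasure}, which takes the place of
independence. It bounds the measure of the set of times at which several
fractional Brownian motions satisfy an approximate linear relation with
unspecified coefficients. The bound is uniform over all Gaussian couplings, and
it comes from a counting argument.

Section 2 treats the case $\kappa<d$ and Section 3 the case $\kappa\geq d$.
Theorems \ref{ThmTwo} and \ref{ThmSharp} are proved in Section 4. The technical
lemmas, which do not depend on the other sections, are collected in the
Appendix.

\section{Intersection Local Time, Case $\kappa<d$}

Let $\mathcal{H}$ be a Gaussian Hilbert space containing the coordinates of all
the processes. We assume that it generates the underlying $\sigma$-field, and
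we denote its norm by $\Vert\cdot\Vert$. For a vector $X$ with coordinates in
$\mathcal{H}$, let $[X]$ be the span of these coordinates. We write $P_{V}$ for
the orthogonal projection onto $V$, and $|S|$ for the Lebesgue measure of $S$,
or for its cardinality when $S$ is a finite set.

Given $\xi=(\xi_{1},\dots,\xi_{k-1})\in\R^{D}$, put
$\xi_{k}=-(\xi_{1}+\dots+\xi_{k-1})$, so that
\[
\langle\xi,Z(\bt)\rangle=\sum_{j=1}^{k}\langle\xi_{j},B_{t_{j}}^{j}\rangle.
\]
For $R=(R_{1},\dots,R_{k})\in\{1,2,4,\dots\}^{k}$, let $\Delta_{R}$ be the set
of $\xi$ such that $|\xi_{j}|\leq R_{j}$ for all $j\leq k$, and
$|\xi_{j}|>R_{j}/2$ whenever $R_{j}\geq2$. These symmetric sets form a
partition of $\R^{D}$.

In order to rescale later, we allow a Gaussian starting point. Let
$\zeta\in\mathcal{H}^{D}$ and $Y(\bt)=\zeta+Z(\bt)$. Let $A\subset[0,T]^{k}$ be
a Borel set such that
\begin{equation}
\det\mathrm{Cov}(Y(\bt))\geq\delta>0,\qquad\bt\in A.\label{Nondeg}
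\end{equation}
For a bounded, real and even function $\psi$ on $\Delta_{R}$, define the real
random variable
\[
J_{R}[\psi]=\frac{1}{(2\pi)^{D}}\int_{A}\int_{\Delta_{R}}\psi(\xi)e^{i\langle\xi,Y(\bt)\rangle}d\xi d\bt.
\]
Let $\psi_{\eps}(\xi)=e^{-\eps|\xi|^{2}/2}$ and
$J_{R}^{\ast}=\sup_{\eps>0}|J_{R}[\psi_{\eps}]|$. Fourier inversion gives
\begin{equation}
U_{\eps}\equiv\int_{A}p_{\eps}(Y(\bt))d\bt=\sum_{R}J_{R}[\psi_{\eps}].\label{Decomp}
\end{equation}

\begin{proposition}
\label{PropUpper}Assume $(\ref{Nondeg})$. For every real $p\geq2$,
\begin{equation}
\Vert J_{R}^{\ast}\Vert_{L^{p}}\leq C|\Delta_{R}|^{1-1/p}\prod_{j=1}^{k}R_{j}^{-1/(2H_{j})}.
\label{Block}
\end{equation}
If $\kappa<d$, then $\Vert\sup_{\eps}U_{\eps}\Vert_{L^{2}}\leq C$, and
$U_{\eps}$ converges almost surely and in $L^{2}$. The constants depend only on
$d,k,H_{1},\dots,H_{k},T,\delta$ and $p$.
\end{proposition}

\begin{proof}
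Let $n$ be even and $|\psi|\leq1$. Then
\[
\E[J_{R}[\psi]^{n}]\leq\int_{A^{n}}\int_{\Delta_{R}^{n}}e^{-q^{2}/2}\prod_{i=1}^{n}d\xi^{i}d\bt^{i},
\qquad q=\Big\Vert\sum_{i=1}^{n}\langle\xi^{i},Y(\bt^{i})\rangle\Big\Vert.
\]
The right-hand side equals
$\int_{0}^{\infty}|\{q\leq\alpha\}|\,\alpha e^{-\alpha^{2}/2}d\alpha$, where
$\{q\leq\alpha\}$ is a subset of $A^{n}\times\Delta_{R}^{n}$. We estimate its
sections and its projection onto $A^{n}$.

Fix the times and $\xi^{2},\dots,\xi^{n}$. The condition $q\leq\alpha$ confines
$\xi^{1}$ to a translate of the ellipsoid
$\{\xi:\Vert\langle\xi,Y(\bt^{1})\rangle\Vert\leq\alpha\}$, whose volume is at
most $C\alpha^{D}$ by $(\ref{Nondeg})$. So each section with fixed times has
measure at most $C\alpha^{D}|\Delta_{R}|^{n-1}$.

For the projection, fix the times $t_{j}^{i}$ with $R_{j}=1$. Let $V$ be the
sum of $[\zeta]$ and of the corresponding spaces $[B^{j}_{t_{j}^{i}}]$. If
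$q\leq\alpha$, then
\[
\dist\Big(\sum_{i=1}^{n}\sum_{j:R_{j}\geq2}\langle\xi_{j}^{i}/\alpha,B_{t_{j}^{i}}^{j}\rangle,V\Big)\leq1.
\]
We apply Lemma \ref{LemMeasure} to the remaining times, with radii
$R_{j}/\alpha$, and then integrate over the fixed ones. The projection has
measure at most $C\prod_{j:R_{j}\geq2}(\alpha/R_{j})^{n/(2H_{j})}$. Integration
in $\alpha$ gives
\[
\E[J_{R}[\psi]^{n}]\leq C|\Delta_{R}|^{n-1}\prod_{j}R_{j}^{-n/(2H_{j})}.
\]
By H\"{o}lder's inequality between two even exponents,
$\Vert J_{R}[\psi]\Vert_{L^{p}}$ is at most $\sup|\psi|$ times the right-hand
side of $(\ref{Block})$, for every real $p\geq2$.

If $R=(1,\dots,1)$, then $(\ref{Block})$ holds because $J_{R}^{\ast}$ is bounded
by a constant. Otherwise $|\xi|$ is comparable to $\max_{j}R_{j}$ on
$\Delta_{R}$, so that
$\int_{0}^{\infty}\sup_{\Delta_{R}}|\partial_{\eps}\psi_{\eps}|d\eps\leq C$.
Then $(\ref{Block})$ follows from Minkowski's inequality and
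\[
J_{R}^{\ast}\leq|J_{R}[1]|+\int_{0}^{\infty}|J_{R}[\partial_{\eps}\psi_{\eps}]|d\eps.
\]

Now let $\kappa<d$. We show that $\sum_{R}\Vert J_{R}^{\ast}\Vert_{L^{2}}\leq C$.
Any $k-1$ of the vectors $\xi_{1},\dots,\xi_{k}$ can serve as coordinates on
$\R^{D}$, with Jacobian one. So all orderings of the $R_{j}$ are treated alike,
and we may assume that $R_{j}=2^{m_{j}}$ with
$m_{1}\geq\dots\geq m_{k}\geq m_{k+1}=0$. We have
$|\Delta_{R}|\leq C\prod_{j\geq2}R_{j}^{d}$, and summation by parts gives
\begin{align*}
d\sum_{j=2}^{k}m_{j}-\sum_{j=1}^{k}\frac{m_{j}}{H_{j}}
&\leq\sum_{i=2}^{k}(m_{i}-m_{i+1})\Big((i-1)d-\sum_{j\leq i}\frac{1}{H_{j}}\Big)\\
&\leq(\kappa-d)m_{2}.
\end{align*}
Hence $\Vert J_{R}^{\ast}\Vert_{L^{2}}\leq C2^{-(d-\kappa)m_{2}/2}$. Since
$\sum_{j}\xi_{j}=0$, the set $\Delta_{R}$ is empty unless $R_{1}\leq2kR_{2}$.
Thus at most $C(1+m_{2})^{k}$ nonzero terms have a given value of $m_{2}$, and
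the series converges. Finally, $J_{R}[\psi_{\eps}]\to J_{R}[1]$ for each $R$, so
the remaining assertions follow by dominated convergence in $(\ref{Decomp})$.
\end{proof}

We call $Q=\prod_{j}[s_{j},s_{j}+\rho^{1/H_{j}}]\subset[0,T]^{k}$ the
$\rho$\emph{-box} with corner $\bs$. The map
$\varphi(\bt)=(s_{j}+\rho^{1/H_{j}}t_{j})_{j}$ sends $[0,1]^{k}$ onto $Q$. The
processes
\[
\widehat{B}_{t}^{j}=\rho^{-1}\big(B_{s_{j}+\rho^{1/H_{j}}t}^{j}-B_{s_{j}}^{j}\big)
\]
form another Gaussian coupling with the same Hurst parameters. Let
$\widehat{Z}$ be its field of differences, $\zeta=\rho^{-1}Z(\bs)$ and
$Y=\zeta+\widehat{Z}=\rho^{-1}Z\circ\varphi$. For $A\subset[0,1]^{k}$ we have
\begin{equation}
I_{\eps}(\varphi(A))=\rho^{\beta}\int_{A}p_{\eps/\rho^{2}}(Y(\bt))d\bt,\qquad
\beta=\sum_{j=1}^{k}\frac{1}{H_{j}}-D.\label{Scale}
\end{equation}
The next lower bound will take the place of a zero-one law.

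\begin{proposition}
\label{PropLower}Let $\kappa<d$, $K>0$, and let $F$ be an event with
$\PP(F)>0$. There are $c,\rho_{0}>0$ with the following property. Every
$\rho$-box with $\rho\leq\rho_{0}$ and $\Gamma(\bs)\leq K\rho^{2}\Id$ contains a
compact set $Q^{\prime}\subset\mathcal{O}\cap(0,T]^{k}$ such that
\[
\E[I(Q^{\prime})\one_{F}]\geq c\rho^{\beta}.
\]
\end{proposition}

\begin{proof}
Let $V\subset\mathcal{H}$ be a finite-dimensional subspace, to be chosen at the
end. Only $\rho_{0}$ will depend on $V$ among the constants below. The space
$V_{1}=[\zeta-P_{V}\zeta]$ is orthogonal to $V$ and has dimension at most $D$.

Take $\ell=1/(N+1)$ with $N$ a large constant. By Lemma \ref{LemCapture} we can
choose successively $u_{1},\dots,u_{k}\in\{\ell,\dots,N\ell\}$ so that the
conditional covariance of $\widehat{B}_{u_{j}}^{j}$, given $V_{1}$ and
$\widehat{B}_{u_{1}}^{1},\dots,\widehat{B}_{u_{j-1}}^{j-1}$, is at least
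$\ell^{2H_{j}}\Id$. The conditional covariance of
$(\widehat{B}_{u_{1}}^{1},\dots,\widehat{B}_{u_{k}}^{k})$ given $V_{1}$ then has
determinant at least $\ell^{2kd}$ and trace at most $kd$. So its smallest
eigenvalue is at least a constant $4\lambda^{2}>0$. Let
$A=\prod_{j}[u_{j},u_{j}+\eta]$, where $0<\eta\leq\ell$ and
$\sum_{j}\eta^{2H_{j}}\leq\lambda^{2}$. By the triangle inequality,
\[
\dist(\langle\xi,\widehat{Z}(\bt)\rangle,V_{1})\geq\lambda|\xi|,\qquad\bt\in A,\ \xi\in\R^{D}.
\]
Lemma \ref{LemCM}, applied to an orthonormal basis of $V$, gives $\rho_{0}$
such that $\Vert P_{V}\langle\xi,\widehat{Z}(\bt)\rangle\Vert\leq\lambda|\xi|/2$
for all $\rho$-boxes with $\rho\leq\rho_{0}$. Since
$[\zeta]\subset V\oplus V_{1}$, we obtain
\[
\dist(\langle\xi,Y(\bt)\rangle,V)^{2}\geq
\dist(\langle\xi,\widehat{Z}(\bt)\rangle,V\oplus V_{1})^{2}\geq\lambda^{2}|\xi|^{2}/2,
\qquad\bt\in A.
\]
In particular $Q^{\prime}=\varphi(A)$ lies in $\mathcal{O}\cap(0,T]^{k}$. By
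$(\ref{Scale})$ and Proposition \ref{PropUpper}, the variable
$U=\rho^{-\beta}I(Q^{\prime})$ exists and $\Vert U\Vert_{L^{2}}\leq C_{1}$.

Given $V$, the vector $Y(\bt)$ is Gaussian with mean $P_{V}Y(\bt)$ and
covariance between $(\lambda^{2}/2)\Id$ and $C(K)\Id$. Therefore
\[
\E[U|V]\geq c(K)\int_{A}\exp\left(-|P_{V}Y(\bt)|^{2}/\lambda^{2}\right)d\bt.
\]
Also $\E[|P_{V}Y(\bt)|^{2}]\leq C(K)$. By Chebyshev's inequality there is
$c_{1}>0$, depending on $K$ and $\PP(F)$ but not on $V$, such that
$\E[U\one_{F^{\prime}}]\geq c_{1}$ for all $F^{\prime}\in\sigma(V)$ with
$\PP(F^{\prime})\geq\PP(F)/2$. We now choose $V$ and $F^{\prime}\in\sigma(V)$
with
\[
\PP(F\triangle F^{\prime})\leq\min\{\PP(F)/2,\ (c_{1}/2C_{1})^{2}\}.
\]
The Cauchy--Schwarz inequality gives $\E[U\one_{F}]\geq c_{1}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}$(i)$]
The convergence is Proposition \ref{PropUpper} with $\zeta=0$. Let $F$ be the
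event that $Z$ has no zero in $\mathcal{O}\cap(0,T]^{k}$. On $F$ we have
$I_{\eps}(Q^{\prime})\to0$ for each compact subset $Q^{\prime}$ of this set.
Since $\Gamma(0)=0$, Proposition \ref{PropLower} for boxes with corner $0$
shows that $\PP(F)=0$.
\end{proof}

\section{Intersection Local Time, Case $\kappa\geq d$}

We follow the covering and conditioning scheme of Talagrand \cite{Ta} and of
Dalang, Mueller and Xiao \cite{DMX}; see also \cite{HLX}. Those works obtain
small oscillations from a decomposition of the field into independent frequency
bands. A general coupling has no such decomposition, and we use the qualitative
Lemma \ref{LemOsc} instead. We write $\osc(f,Q)$ for the diameter of $f(Q)$.
For a product of intervals $Q=\prod_{j}Q^{j}$, we put
\[
\omega(Q)=\sum_{j=1}^{k}\osc(B^{j},Q^{j}).
\]

\begin{proof}[Proof of Theorem \ref{ThmMain}$(ii)$]
Let $\mathcal{J}=\{j:H_{j}d>1\}$. The hypothesis $\kappa\geq d$ gives
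$|\mathcal{J}|\geq2$ and
\begin{equation}
\sum_{j\in\mathcal{J}}\frac{1}{H_{j}}\leq(|\mathcal{J}|-1)d.\label{Super}
\end{equation}
Let $Z_{\mathcal{J}}$ be the field of differences of $(B^{j})_{j\in\mathcal{J}}$.
It is the image of $Z$ under a surjective linear map. So it vanishes where $Z$
does, and it is nondegenerate where $Z$ is. To prove that $Z$ has no zero in
$\mathcal{O}$, we may therefore assume that $\mathcal{J}=\{1,\dots,k\}$, that
is, $\sum_{j}1/H_{j}\leq D$.

Fix $\bs\in\mathcal{O}$ and set
$G(\bt)=\E[Z(\bt)Z(\bs)^{\top}]\Gamma(\bs)^{-1}$. As $G(\bs)=\Id$, the matrix
$G$ is invertible on a closed box $Q_{0}$ that is a neighborhood of $\bs$ in
$[0,T]^{k}$. The field
\[
W(\bt)=Z(\bs)-G(\bt)^{-1}Z(\bt),\qquad\bt\in Q_{0},
\]
is uncorrelated with $Z(\bs)$, hence independent of it. Moreover $Z$ has a zero
in $Q_{0}$ if and only if $Z(\bs)\in W(Q_{0})$. Since $Z(\bs)$ has a density,
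and countably many such boxes cover $\mathcal{O}$, it is enough to show that
$|W(Q_{0})|=0$ almost surely.

Divide the $j$th side of $Q_{0}$ into $2^{\lceil n/H_{j}\rceil}$ equal parts.
This defines nested generations of boxes, and a box $Q$ of generation $n$ has
$|Q|\geq c2^{-nD}$. For almost every $\bt$ there is a unique box $Q_{n}(\bt)$
of generation $n$ containing $\bt$. We have
\[
\osc(W,Q)\leq C\omega(Q)+C\osc(G,Q)\sup_{Q_{0}}|Z|,
\]
and $\osc(G,Q)=o(2^{-n})$ uniformly in generation $n$, by Lemma \ref{LemCM}.
Using self-similarity for the first assertion and Lemma \ref{LemOsc} for the
second, we get
\begin{equation}
\Vert\osc(W,Q)\Vert_{L^{2D}}\leq C2^{-n},\qquad
\liminf_{n}2^{n}\osc(W,Q_{n}(\bt))=0\ \text{ a.s.}\label{OscW}
\end{equation}

Fix $\eta>0$. Call a box of generation $n$ \emph{good} if
$\osc(W,Q)\leq\eta2^{-n}$, and \emph{bad} if it is not contained in a good box.
A good box satisfies $|W(Q)|\leq C\eta^{D}|Q|$. We cover $Q_{0}$ by the maximal
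good boxes of generation at most $n$ and the bad boxes of generation $n$. The
Cauchy--Schwarz inequality and the first part of $(\ref{OscW})$ yield
\[
\E[|W(Q_{0})|]\leq C\eta^{D}|Q_{0}|+C\int_{Q_{0}}\PP(Q_{n}(\bt)\text{ is bad})^{1/2}d\bt.
\]
The integral tends to zero by the second part of $(\ref{OscW})$. Letting
$\eta\downarrow0$, we conclude that $Z$ has no zero in $\mathcal{O}$.

We return to the full family of $k$ processes. If $A\subset\mathcal{O}$ is
compact, then $\min_{A}|Z|>0$, so $I_{\eps}(A)\to0$ almost surely. If $|A|>0$,
the means tend to $M(A)\in(0,\infty)$. Hence $I_{\eps}(A)$ is not bounded in
$L^{2}$ along any sequence $\eps_{n}\downarrow0$, and
$\Var[I_{\eps}(A)]\to\infty$.

By Fischer's inequality, the determinant of a positive definite block matrix is
at most the product of the determinants of its diagonal blocks. Applied to
$\mathrm{Cov}(Z(\bt),Z(\bt^{\prime}))+\eps\Id$, the regularized covariance
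matrix of the pair, it shows that $p_{\eps}(Z(\bt))$ and
$p_{\eps}(Z(\bt^{\prime}))$ are nonnegatively correlated. Thus
$\Var[I_{\eps}]\geq\Var[I_{\eps}(A)]\to\infty$.

It remains to show that $M=\infty$. A fixed invertible linear map sends $Z$ to
a vector whose first coordinates are those of $Z_{\mathcal{J}}$. So Hadamard's
inequality gives $\det\Gamma\leq C\rho^{2(|\mathcal{J}|-1)d}$ on the set
$\{\rho/2<\max_{j\in\mathcal{J}}t_{j}^{H_{j}}\leq\rho\}$. For small $\rho$ this
set has measure $c\rho^{\sum_{j\in\mathcal{J}}1/H_{j}}$. By $(\ref{Super})$,
each small dyadic $\rho$ contributes at least a fixed positive amount to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}$(iii)$]
The condition is necessary by $(\ref{Mean})$. If $M<\infty$, then $\kappa<d$ by
part $(ii)$. For $A_{m}=\{\det\Gamma\geq1/m\}$, the variables $I_{\eps}(A_{m})$
converge in $L^{1}$ by part $(i)$, and
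\[
\sup_{\eps}\E[|I_{\eps}-I_{\eps}(A_{m})|]\leq M-M(A_{m})\to0\quad\text{as }m\to\infty.
\]
So $I_{\eps}$ converges in $L^{1}$. Since $I\geq I(Q^{\prime})$ almost surely
for each compact $Q^{\prime}\subset\mathcal{O}$, Proposition \ref{PropLower} for
boxes with corner $0$ gives $\PP(I=0)=0$.
\end{proof}

\section{Intersection Local Time of Two Processes on $[0,T]^{2}$}

In this section $k=2$ and $H_{1}=H_{2}=H$. Thus $D=d$ and $\beta=2/H-d$.

\medskip

\begin{proof}[Proof of Theorem \ref{ThmTwo}]
The function
\[
\sigma(\bt)=\lambda_{\min}(\Gamma(\bt))^{1/2}=\min_{|e|=1}\Vert\langle e,Z(\bt)\rangle\Vert
\]
satisfies $|\sigma(\bt)-\sigma(\bs)|\leq|t_{1}-s_{1}|^{H}+|t_{2}-s_{2}|^{H}$ and
$\sigma(0)=0$. We make a Whitney decomposition of $\mathcal{O}$. A closed dyadic
subsquare $Q$ of $[0,T]^{2}$ with side $\ell$ is a $\rho_{Q}$-box with
$\rho_{Q}=\ell^{H}$. Let $\mathcal{W}$ be the family of maximal dyadic squares
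on which $\sigma\geq\rho_{Q}$. They have disjoint interiors and their union is
$\mathcal{O}$. Each $Q\in\mathcal{W}$ has a parent, which contains a point
where $\sigma<2\rho_{Q}$. Hence $\sigma\leq6\rho_{Q}$ on $Q$, and $(\ref{Iso})$
gives
\begin{equation}
\rho_{Q}^{2}\Id\leq\Gamma\leq36\Lambda\rho_{Q}^{2}\Id\ \text{ on }Q,\qquad
c\rho_{Q}^{\beta}\leq M(Q)\leq\rho_{Q}^{\beta}.\label{Whitney}
\end{equation}
As $\mathcal{O}$ has full measure, $I_{\eps}=\sum_{\mathcal{W}}I_{\eps}(Q)$ and
$M=\sum_{\mathcal{W}}M(Q)$.

Suppose first that $M<\infty$. Then $Hd<2$ by Theorem \ref{ThmMain}$(ii)$.
Rescale $Q\in\mathcal{W}$ as in $(\ref{Scale})$, and apply Proposition
\ref{PropUpper} with $A=[0,1]^{2}$ and $T=\delta=1$. Since
$|\xi_{1}|=|\xi_{2}|$, only the blocks with $R_{1}=R_{2}$ are nonempty. We index
them by this common value $R$ and obtain
\begin{equation}
\sup_{\eps}I_{\eps}(Q)\leq CM(Q)\sum_{R}J_{R}^{\ast},\qquad
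\Vert J_{R}^{\ast}\Vert_{L^{p}}\leq C_{p}R^{d(1-1/p)-1/H}.\label{TwoBlock}
\end{equation}
The exponent is negative for $2\leq p<p^{\ast}$. For such $p$, the variable
$I^{\ast}=\sum_{\mathcal{W}}\sup_{\eps}I_{\eps}(Q)$ satisfies
$\Vert I^{\ast}\Vert_{L^{p}}\leq C_{p}M$. Each $I_{\eps}(Q)$ converges almost
surely, so by dominated convergence $I_{\eps}$ converges almost surely and in
$L^{p}$.

Let now $Hd>1$. Take an event $F$ of positive probability and put
$R_{0}=\PP(F)^{-1/d}$. By $(\ref{TwoBlock})$ and H\"{o}lder's inequality,
\[
\E[J_{R}^{\ast}\one_{F}]\leq C_{p}R_{0}^{-1/H}(R/R_{0})^{d(1-1/p)-1/H}.
\]
We use $p=2$ for $R\geq R_{0}$ and $p=p^{\ast}+1$ for $R<R_{0}$. Summing the
two geometric series, and then summing over $Q$, gives
\begin{equation}
\E[I^{\ast}\one_{F}]\leq CM\,\PP(F)^{1/(Hd)}.\label{Weak}
\end{equation}
The choice $F=\{I^{\ast}>x\}$ proves the tail bound.

Suppose next that $M=\infty$ and $Hd<2$. By $(\ref{Whitney})$,
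$\sum_{\mathcal{W}}\rho_{Q}^{\beta}=\infty$. Only finitely many squares have
$\rho_{Q}$ above a given level. Put $S=\sum_{\mathcal{W}}I(Q)$. Proposition
\ref{PropLower} with $K=36\Lambda$ shows that $\E[S\one_{F}]=\infty$ whenever
$\PP(F)>0$. Thus $\PP(S\leq x)=0$ for all $x$. By Fatou's lemma,
$\liminf_{\eps\downarrow0}I_{\eps}\geq S=\infty$ almost surely.

Finally, let $Hd\geq2$ and $\eps_{n}\downarrow0$. Fix $L>0$, and put
$\rho_{n}=\sqrt{\eps_{n}}$ and $Q_{n}=[0,L\rho_{n}^{1/H}]^{2}$. By Lemma
\ref{LemOsc}, almost surely $\sup_{Q_{n}}|Z|\leq\omega(Q_{n})\leq\rho_{n}$ for
infinitely many $n$. For large $n$ of this kind,
$I_{\eps_{n}}\geq cL^{2}\rho_{n}^{2/H-d}\geq cL^{2}$, with $c$ depending only
on $d$. Since $L$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
We write $\tau=T/2$, $B=B^{1}$ and $\bt=(t,s)$.

$(i)$ Here $Z(t,s)=B_{t}-B_{s+\tau}+B_{\tau}$ and $\Gamma=\sigma^{2}\Id$. The
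values of a fractional Brownian motion at distinct positive times are linearly
independent, so $\sigma$ vanishes only at the origin. Near the origin
$\sigma^{2}=t^{2H}+s^{2H}+O(st)$. As $Hd<2$, it follows that $M<\infty$.

For $r>0$ let
\[
G_{r}=e^{-|B_{\tau}|^{2}/2r^{2}}=(2\pi r^{2})^{d/2}p_{r^{2}}(B_{\tau}).
\]
Then $0\leq G_{r}\leq1$ and $\E[G_{r}]\leq Cr^{d}$. Let $X$ and $X^{\prime}$ be
the first coordinates of $Z(t,s)$ and $B_{\tau}$, to which we add independent
centered Gaussian variables with variances $\eps$ and $r^{2}$ respectively. We
have $\E[p_{\eps}(Z(t,s))p_{r^{2}}(B_{\tau})]=(2\pi)^{-d}\Theta^{-d/2}$, where
$\Theta$ is the determinant of the covariance matrix of $(X,X^{\prime})$, and
\[
\Theta\leq\Var[X^{\prime}]\Var[X-X^{\prime}]=(\tau^{2H}+r^{2})(|t-s-\tau|^{2H}+\eps+r^{2}).
\]
Integrating over the strip $|t-s-\tau|\leq r^{1/H}$ and letting
$\eps\downarrow0$, we find $\E[IG_{r}]\geq cr^{1/H}$ for small $r$. Together
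with $(\ref{Weak})$, this gives
\[
cr^{1/H}\leq x\E[G_{r}]+\E[I\one_{\{I>x\}}]\leq Cxr^{d}+C\,\PP(I>x)^{1/(Hd)}.
\]
For large $x$, choose $r$ so that $Cxr^{d}=cr^{1/H}/2$. Then
$\PP(I>x)\geq c^{\prime}r^{d}=c^{\prime\prime}x^{-p^{\ast}}$.

$(ii)$ Let $b^{1},b^{2},b^{3},w^{2},w^{3}$ be independent real Brownian
motions, and $B=(b^{1},b^{2},b^{3})$. Define a second Brownian motion in
$\R^{3}$ by
\[
B_{s}^{2,1}=b_{s}^{1},\qquad
B_{s}^{2,i}=w_{s\wedge\tau}^{i}+b_{s\vee\tau}^{i}-b_{\tau}^{i},\quad i=2,3.
\]
Then $\Gamma(t,s)$ is diagonal with entries $|t-s|,v,v$, where
$v\geq\min(s+t,2\tau)$. The function $|t-s|^{-1/2}(s+t)^{-1}$ is integrable on
$[0,T]^{2}$, so $M<\infty$. Let
$N=(b_{\tau}^{i}-w_{\tau}^{i})_{i=2,3}\in\R^{2}$. For $s,t\geq\tau$ we have
$Z(t,s)=B_{t}-B_{s}+(0,N)$, with independent terms. Hence, when $|N|$ is small,
\[
\E[I|N]\geq\int_{[\tau,T]^{2}}(2\pi|t-s|)^{-3/2}e^{-|N|^{2}/2|t-s|}dsdt\geq\frac{c}{|N|}.
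\]
Since $|x|^{-2}$ is not integrable near the origin of $\R^{2}$,
$\E[I^{2}]=\infty$.

$(iii)$ Let $B^{\prime}$ be an independent copy of $B$, and
$B^{2}=\theta B+\sqrt{1-\theta^{2}}B^{\prime}$ with $0\leq\theta<1$. For this
isotropic coupling,
\[
\sigma^{2}=(1-\theta)(t^{2H}+s^{2H})+\theta|t-s|^{2H}.
\]
The corresponding value $M_{\theta}$ of $M$ is finite because $Hd<2$. It tends
to infinity as $\theta\uparrow1$ because $Hd\geq1$. Now take $\theta$ random,
independent of $(B,B^{\prime})$, with $\E[M_{\theta}]<\infty$ and
$\E[M_{\theta}^{2}]=\infty$. Then $B^{2}$ is still a fractional Brownian motion,
$\E[I_{\eps}]\leq\E[M_{\theta}]$, and
$\E[I_{\eps}^{2}]\geq\E[\E[I_{\eps}|\theta]^{2}]\to\infty$.
\end{proof}

\section{Appendix}

The first lemma is a form of local nondeterminism, in the sense of Berman
\cite{Be} and Pitt \cite{Pi}, for a single process. Let $X$ be a fractional
Brownian motion in $\R^{d}$ with parameter $H$ and coordinates in
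$\mathcal{H}$, and let $\ell,\alpha>0$. We say that a point $u$ of the grid
$\{0,\ell,2\ell,\dots\}$ is $\alpha$\emph{-captured} by a subspace
$V\subset\mathcal{H}$ if
\[
\dist(\langle e,X_{u}\rangle,V)\leq\alpha\ell^{H}\quad\text{for some unit vector }e\in\R^{d}.
\]

\begin{lemma}
\label{LemCapture}At most $C(\dim V+1)$ grid points are $\alpha$-captured by
$V$, where $C=C(\alpha,d,H)$. Moreover, $\mathcal{O}$ has full measure for
every Gaussian coupling.
\end{lemma}

\begin{proof}
For a real fractional Brownian motion $b$, the spectral representation reads
\[
\Var\Big[\sum_{l}c_{l}b_{v_{l}}\Big]=c_{H}\int_{\R}\Big|\sum_{l}c_{l}(e^{iv_{l}x}-1)\Big|^{2}\frac{dx}{|x|^{1+2H}}.
\]
In particular, values at distinct positive times are linearly independent. If
the $v_{l}$ are distinct positive multiples of $h$, we restrict the integral to
$|x|\leq\pi/h$ and use Parseval's identity. This shows that the variance is at
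least $\gamma h^{2H}\sum_{l}c_{l}^{2}$, with $\gamma=\gamma(H)>0$.

Choose an integer $L$ with $\gamma L^{2H}\geq2\alpha^{2}$. Let
$u_{0}<\dots<u_{q}$ be captured points that are congruent modulo $L\ell$, with
unit vectors $e_{0},\dots,e_{q}$. Put
$w_{l}=\langle e_{l},X_{u_{l}}-X_{u_{0}}\rangle$ for $1\leq l\leq q$. By
stationarity of increments and the bound above, applied to each coordinate, the
Gram matrix of the $w_{l}$ is at least $2\alpha^{2}\ell^{2H}\Id$. Project the
$w_{l}$ onto the orthogonal complement of $V+[X_{u_{0}}]$. This changes the
Gram matrix by a matrix of rank at most $\dim V+d$. So the new Gram matrix has
at least $q-\dim V-d$ eigenvalues that are not smaller than
$2\alpha^{2}\ell^{2H}$. Its trace is at most $q\alpha^{2}\ell^{2H}$, because
the points are captured. Hence $q\leq2(\dim V+d)$. Summing over the $L$
residue classes proves the first assertion.

If $\bt\notin\mathcal{O}$, there are $j$ and $e\neq0$ such that
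$\langle e,B_{t_{j}}^{j}\rangle\in\sum_{i<j}[B_{t_{i}}^{i}]$. By linear
independence, for fixed $t_{1},\dots,t_{j-1}$ this happens for at most $(j-1)d$
positive values of $t_{j}$. Fubini's theorem gives the second assertion.
\end{proof}

The next lemma is combinatorial. Its random sampling step is borrowed from the
lower bound of Katz and Trevisan \cite{KT} for locally decodable codes.

\begin{lemma}
\label{LemCount}Let $E$ be the disjoint union of finite sets
$E_{1},\dots,E_{n}$, and let $K\geq1$. Let $\Phi$ be an increasing map from
subsets of $E$ to subsets of $E$ such that $|\Phi(F)|\leq K(|F|+1)$ for all
$F$. Call $(e_{1},\dots,e_{n})\in E_{1}\times\dots\times E_{n}$ \emph{tight} if
$e_{a}\in\Phi(\{e_{b}:b\neq a\})$ for every $a$. Then the number of tight
tuples is at most
\[
C(n,K)\prod_{a=1}^{n}|E_{a}|^{1/2}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, for all $K$ at once. The case $n=0$ is trivial. Write
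$\Pi=\prod_{a}|E_{a}|^{1/2}$. We may assume that no $E_{a}$ is empty and that
$N=|E_{1}|$ is the largest cardinality. If $N<16K$, the total number of tuples
is $\Pi^{2}\leq(16K)^{n/2}\Pi$.

Suppose that $N\geq16K$, and put $\theta=1/(16nK)$. Call an index $b\neq1$
\emph{large} if $|E_{b}|>\theta N$, and \emph{small} otherwise. The
\emph{trace} of a tuple is the set of its entries with large index. Fix $m$
with $(1-\theta^{n})^{m}\leq1/2$. Call $e\in E_{1}$ \emph{rich} if the traces of
the tight tuples with first entry $e$ include the empty set, or include $m$
pairwise disjoint sets.

We claim that there are at most $N/4$ rich elements. Form a random set $F$ as
follows. Take all of $E_{b}$ for small $b$, and take each element of $E_{b}$
for large $b$ independently with probability $\theta$. Then
$\E[|F|]\leq n\theta N$, and so $\E[|\Phi(F)|]\leq N/8$. If $F$ contains the
trace of a tight tuple with first entry $e$, then $e\in\Phi(F)$. Thus a rich
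element belongs to $\Phi(F)$ with probability at least $1/2$, which proves the
claim.

Let $e\in E_{1}$ be not rich, and take a maximal family of pairwise disjoint
traces of tight tuples with first entry $e$. Its union has fewer than $mn$
elements, and every tight tuple with first entry $e$ contains one of them, say
$f\in E_{b}$ with $b$ large. Once $e$ and $f$ are fixed, the other $n-2$
entries form a tight tuple for the map
\[
F\mapsto\Phi(F\cup\{e,f\})\setminus(E_{1}\cup E_{b}),
\]
which satisfies the hypothesis with constant $3K$. By induction, their number
is at most
\[
C(n-2,3K)\frac{\Pi}{(|E_{1}||E_{b}|)^{1/2}}\leq C(n-2,3K)\frac{\Pi}{N\sqrt{\theta}}.
\]
(If $n=1$, all traces are empty and there are no such tuples.) Summing over $e$
and $f$, we see that at most $C^{\prime}\Pi$ tight tuples have a first entry
that is not rich, where $C^{\prime}=C^{\prime}(n,K)$.

Discard these tuples, replace $E_{1}$ by the set of its rich elements, and
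intersect the values of $\Phi$ with the new set $E$. The hypothesis still holds
with the same $K$, and $\Pi$ is at least halved. Repeat this step, always with
the largest set, until some set is empty or all have fewer than $16K$ elements.
The total count is at most $(2C^{\prime}+(16K)^{n/2})\Pi$.
\end{proof}

\begin{lemma}
\label{LemMeasure}Let $X^{1},\dots,X^{n}$ be fractional Brownian motions in
$\R^{d}$, not necessarily distinct, with coordinates in $\mathcal{H}$ and Hurst
parameters $h_{1},\dots,h_{n}$. Let $V\subset\mathcal{H}$ be a subspace of
dimension at most $m$, and let $r_{1},\dots,r_{n}>0$. Let $S$ be the set of
$(t_{1},\dots,t_{n})\in[0,T]^{n}$ for which there are $\xi_{a}\in\R^{d}$ with
\[
r_{a}/2\leq|\xi_{a}|\leq r_{a}\ \text{ for all }a,\qquad
\dist\Big(\sum_{a=1}^{n}\langle\xi_{a},X_{t_{a}}^{a}\rangle,V\Big)\leq1.
\]
Then $|S|\leq C\prod_{a}r_{a}^{-1/(2h_{a})}$, where $C$ depends only on
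$n,m,d,T$ and the $h_{a}$.
\end{lemma}

\begin{proof}
The set $S$ is compact. If some $r_{a}<1$, we fix $t_{a}$, add
$[X_{t_{a}}^{a}]$ to $V$, delete the index $a$ and use Fubini's theorem. So we
may assume that all $r_{a}\geq1$.

Put $\ell_{a}=r_{a}^{-1/h_{a}}$, and let $E_{a}$ be the set of pairs $(a,u)$
with $u\in\ell_{a}\mathbb{Z}\cap[0,T]$. Then $|E_{a}|\leq(T+1)/\ell_{a}$. For
$F\subset\bigcup_{a}E_{a}$, let $\Phi(F)$ consist of the pairs $(a,u)$ such
that $u$ is $2(n+1)$-captured, for the process $X^{a}$ and the mesh $\ell_{a}$,
by
\[
V+\sum_{(b,v)\in F}[X_{v}^{b}].
\]
This space has dimension at most $m+d|F|$. By Lemma \ref{LemCapture}, $\Phi$
satisfies the hypothesis of Lemma \ref{LemCount}.

Take a point of $S$ with its vectors $\xi_{a}$, and round each $t_{a}$ down to
a grid point $u_{a}$. Each term $\langle\xi_{a},X_{t_{a}}^{a}\rangle$ moves in
$\mathcal{H}$ by at most $r_{a}\ell_{a}^{h_{a}}=1$. Therefore
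\[
\dist\Big(\sum_{b}\langle\xi_{b},X_{u_{b}}^{b}\rangle,V\Big)\leq n+1.
\]
Dividing by $|\xi_{a}|\geq\ell_{a}^{-h_{a}}/2$, for each $a$ in turn, we see
that the tuple $((a,u_{a}))_{a}$ is tight. By Lemma \ref{LemCount}, $S$ is
covered by $C\prod_{a}\ell_{a}^{-1/2}$ boxes of volume $\prod_{a}\ell_{a}$.
\end{proof}

\begin{lemma}
\label{LemCM}For every $h\in\mathcal{H}$ and every $j$,
\[
\sup\left\{|\E[h(B_{t}^{j}-B_{s}^{j})]|:s,t\in[0,T],\ |t-s|\leq\ell\right\}=o(\ell^{H_{j}})
\quad\text{as }\ell\downarrow0.
\]
\end{lemma}

\begin{proof}
We may project $h$ onto the closed span of the coordinates of $B^{j}$. The
supremum is at most $\sqrt{d}\Vert h\Vert\ell^{H_{j}}$, so by linearity and
density it suffices to take $h=B_{u}^{j,i}$. In that case the covariance
formula gives the bound $O(\ell^{\min(1,2H_{j})})$.
\end{proof}

\begin{lemma}
\label{LemOsc}Let $L>0$, let $\rho_{n}\downarrow0$, and let
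$Q_{n}=\prod_{j}Q_{n}^{j}\subset[0,T]^{k}$ be deterministic products of
intervals with $|Q_{n}^{j}|\leq L\rho_{n}^{1/H_{j}}$. Then, for every Gaussian
coupling, $\liminf_{n}\rho_{n}^{-1}\omega(Q_{n})=0$ almost surely.
\end{lemma}

\begin{proof}
Fix $\eta>0$. The Gaussian correlation inequality \cite{Roy} states that
$\mu(K_{1}\cap K_{2})\geq\mu(K_{1})\mu(K_{2})$ for a centered Gaussian measure
$\mu$ and closed symmetric convex sets $K_{1},K_{2}$. We apply it on finite
sets of times and pass to the limit. This gives
\[
\PP(\omega(Q_{n})\leq\eta\rho_{n})\geq\prod_{j=1}^{k}\PP\left(\osc(B^{j},Q_{n}^{j})\leq\eta\rho_{n}/k\right).
\]
By scaling, the $j$th factor is at least $\PP(\osc(B^{j},[0,L])\leq\eta/k)>0$.
Hence the event $F=\{\liminf_{n}\rho_{n}^{-1}\omega(Q_{n})\leq\eta\}$ has
positive probability, by Fatou's lemma.

The Cameron--Martin space of $(B^{1},\dots,B^{k})$ consists of the functions
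$t\mapsto(\E[hB_{t}^{j}])_{j}$ with $h\in\mathcal{H}$. By Lemma \ref{LemCM}, a
translation by such a function changes $\omega(Q_{n})$ by $o(\rho_{n})$, so it
leaves $F$ invariant. A measurable set that is invariant under all
Cameron--Martin translations has probability zero or one
\cite[Section 2.5]{Bo}. Thus $\PP(F)=1$ for every $\eta>0$.
\end{proof}

\end{document}
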